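# Nearly tight bounds for deterministic sparse recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nelson, Nguyễn and Woodruff showed that deterministic $(1+\varepsilon)$-approximate $\ell_1/\ell_1$ sparse recovery needs $\Omega(k/\varepsilon^2+(k/\varepsilon)\log(\varepsilon n/k))$ measurements. The best upper bound is $O(k\varepsilon^{-2}\log(2\varepsilon^2n/k))$. We prove that this upper bound is optimal up to a factor $O(\log(1/\varepsilon))$ for every $k$. Once $k$ is at least quasi-polylogarithmic in $n$, it is also optimal up to $(\log\log n)^{O(1)}$, however small $\varepsilon$ is. We also improve their upper bound for point query with a $k$-tail guarantee, obtaining the optimal order when $k\ge\varepsilon^{-2-c}$.

## 1. Results

Logarithms are natural. Throughout, $0<\varepsilon\le1/4$ and $k\le n/2$. Let $\tau_k(x)$ be the $\ell_1$ norm of $x\in\mathbb R^n$ after its $k$ largest entries in magnitude are deleted. We consider a fixed matrix $A\in\mathbb R^{m\times n}$ and a decoder that computes $x'$ from $Ax$.

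- $M_1(n,k,\varepsilon)$, for $k\ge1$, is the least $m$ that allows $\|x-x'\|_1\le(1+\varepsilon)\tau_k(x)$ for all $x$.
- $M_\infty(n,k,\varepsilon)$ is the least $m$ that allows $\|x-x'\|_\infty\le\varepsilon\,\tau_k(x)$ for all $x$. The case $k=0$ is ordinary point query.

### Previous bounds

For $n$ at least a sufficiently large multiple of $k/\varepsilon^2$,

$$
\Omega\Big(\frac k{\varepsilon^2}+\frac k\varepsilon\log\frac{\varepsilon n}k+\frac{\log n}{\varepsilon^2\log(1/\varepsilon)}\Big)\le M_1\le O\Big(\frac k{\varepsilon^2}\log\frac{2\varepsilon^2n}k\Big).\tag{1}
$$

The first two lower-bound terms are due to Nelson, Nguyễn and Woodruff [NNW], building on [DIPW]. The third follows from Alon's rank bound [A]. Indyk and Ružić [IR] proved the upper bound $O(k\varepsilon^{-2}\log(n/k))$. The slightly sharper form in (1) follows from [GG], as recalled in Section 2. The later papers [GLPS, LN] quote [NNW] for the lower bound, and I know of no subsequent improvement.

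For point query, [NNW, Section 2 and Theorem 5] gives

$$
M_\infty=O\Big(\varepsilon^{-2}\min\Big\{\log n,\frac{\log^2n}{\log^2(1/\varepsilon)}\Big\}+k\log\frac{en}k\Big),\tag{2}
$$

with the last term absent for $k=0$. For $k=\lceil\varepsilon^{-2}\rceil$ this is $O(\varepsilon^{-2}\log n)$. Li and Nakos [LN] obtained faster decoding with slightly more rows. For $\varepsilon$ below an absolute constant and $n>2\varepsilon^{-2}$, [NNW, Theorem 8] gives $M_\infty=\Omega(k\log(n/k)/\log k)$.

### New bounds

**Theorem 1.** If $n\ge k/\varepsilon^2$, then
$$M_1(n,k,\varepsilon)\ge\frac{k\log(n/k)}{40\,\varepsilon^2\log(1/\varepsilon)}.$$

**Theorem 2.** There is an absolute $c>0$ such that, whenever $L\ge2$, $n\ge e^Lk/\varepsilon^2$ and $k\ge\exp(50\log^2L)$,
$$M_1(n,k,\varepsilon)\ge c\,\frac k{\varepsilon^2}\cdot\frac L{(\log L)^{11}}.$$

Take $L=\log(\varepsilon^2n/k)$. For $k$ as in Theorem 2, the gap in (1) has order $\min\{1/\varepsilon,L\}$. The two theorems reduce it to $O(\min\{\log(1/\varepsilon),(\log L)^{11}\})$.

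Some hypothesis on $k$ is necessary in Theorem 2. For $k=1$ and $n=\lceil\varepsilon^{-3}\rceil$, bound (2) and the decoder in Section 2 give $M_1=O(\varepsilon^{-2})$.

**Theorem 3.** Fix $c>0$.

**(a)** If $k\ge\varepsilon^{-2}$, then
$$M_\infty(n,k,\varepsilon)=O\Big(k+\frac{k\log(en/k)}{\log(2\varepsilon^2k)}\Big).$$
Consequently $M_\infty=\Theta_c(k\log n/\log k)$ when $k\ge\varepsilon^{-2-c}$ and $\varepsilon$ is below an absolute constant.

**(b)** If $\log(1/\varepsilon)\ge(\log n)^{1/2+c}$, then
$$M_\infty(n,\lceil\varepsilon^{-2}\rceil,\varepsilon)=O_c\Big(\frac{\log n}{\varepsilon^2\log\log n}\Big).$$

Theorem 3 concerns the number of measurements only. Unlike the decoder in [NNW], ours is not claimed to run in polynomial time. We do not change the known bounds for ordinary point query, and we do not determine $M_1$ up to a constant factor.

## 2. Certificates and the proof of Theorem 1

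Let $a_1,\dots,a_n$ be the columns of $A$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm. The following duality is standard.

**Lemma 4.** Suppose $A$ allows $(1+\varepsilon)$-approximate $\ell_1/\ell_1$ recovery. For every $S$ with $|S|\le k$ and all signs $(\sigma_j)_{j\in S}$, there is a *certificate* $F\in\mathbb R^m$ with
$$\langle F,a_j\rangle=\sigma_j\quad(j\in S),\qquad|\langle F,a_j\rangle|\le\varepsilon\quad(j\notin S).$$

*Proof.* The decoder must output $0$ on the zero sketch. Hence every $x\in\ker A$ has $\|x\|_1\le(1+\varepsilon)\tau_k(x)$, so $\sum_{j\in S}\sigma_jx_j\le\varepsilon\|x_{S^c}\|_1$.

By Hahn–Banach, this functional agrees on $\ker A$ with $\langle g,\cdot\rangle$ for some $g$ with $g_S=0$ and $\|g\|_\infty\le\varepsilon$. Then $\sigma1_S-g$ is orthogonal to $\ker A$, so it equals $A^TF$ for some $F$. ∎

**Proof of Theorem 1.** We use a $k$-block version of Alon's polynomial argument [A]. Set
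$$t=\Big\lfloor\frac{\log(n/k)}{2\log(1/\varepsilon)}\Big\rfloor\ge1,\qquad N=\lfloor\varepsilon^{-2t}\rfloor\le n/k.$$
Choose $k$ disjoint blocks of $N$ columns. For each transversal $S=(S_1,\dots,S_k)$, let $F_S$ be a certificate with all signs positive. Define an $N^k\times N^k$ matrix by
$$G_{S,T}=\prod_{b=1}^k\langle F_S,a_{T_b}\rangle^t.$$

Its diagonal entries are $1$. Each block with $T_b\ne S_b$ contributes a factor of magnitude at most $\varepsilon^t$. So each row has squared norm at most $(1+N\varepsilon^{2t})^k\le2^k$, and
$$\operatorname{rank}G\ge(\operatorname{tr}G)^2/\|G\|_{HS}^2\ge(N/2)^k.$$

Each column is a homogeneous polynomial of degree $kt$ evaluated at the points $F_S\in\mathbb R^m$. Therefore
$$\operatorname{rank}G\le\binom{m+kt-1}{kt}\le\big(e(1+m/(kt))\big)^{kt}.$$

Since $N\ge\frac{15}{16}\varepsilon^{-2t}$, we get $1+m/(kt)\ge\frac{15}{32e}\varepsilon^{-2}$. As $\varepsilon^{-2}\ge16$, this gives $m\ge kt/(10\varepsilon^2)$. Finally, $t\ge\log(n/k)/(4\log(1/\varepsilon))$. ∎

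**The upper bound in (1).** By [GG], there is an $m\times n$ matrix with $|h|\le C\sqrt{\log(en/m)/m}\,\|h\|_1$ on its kernel. For $m$ as in (1), kernel vectors then satisfy $\|h_S\|_1\le\frac\varepsilon{12}\|h\|_1$ whenever $|S|\le k$.

Let $z$ minimize $\|z\|_1$ subject to $Az=Ax$, and put $h=x-z$. Let $S$ and $T$ index the $k$ largest entries of $x$ and $z$. Minimality gives $\|h\|_1\le2\|h_S\|_1+2\tau_k(x)$, so $\|h\|_1\le4\tau_k(x)$. Using $\|z_T\|_1\ge\|z_S\|_1$,
$$\|x-z_T\|_1\le\tau_k(x)+2\|h_T\|_1+\|h_S\|_1\le(1+\varepsilon)\tau_k(x).$$

## 3. An extrapolation lemma

We use the Hoeffding decomposition [H]. A function $G$ of independent *slots* is an orthogonal sum $\sum_BG_B$, where $G_B$ depends only on the slots in $B$ and has mean zero in each of them. Its level-$t$ part is $G^{=t}=\sum_{|B|=t}G_B$. Resampling each slot with probability $1-z$ and averaging multiplies $G^{=t}$ by $z^t$.

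Let $p$ be a distribution on $[n]$. Let $\mu$ and $\mu_j=(1+f_j)\mu$, for $j\in[n]$, be strictly positive distributions on a finite set. The **planted experiment** draws $J\sim p$ and then, independently given $J$,
$$\omega\sim\mu_J^{64k},\qquad\eta\sim\mu_J^{k-1}.$$
Let $q(\omega)$ be the law of $J$ given $\omega$ alone.

**Lemma 5.** Let $L$ be sufficiently large and $\ell=\log L$. Suppose $\|f_j\|_{L_2(\mu)}^2\le L/k$ for all $j$. Let $X_j(\omega)$ and $Y_j(\eta)$ be vectors in a Euclidean space with $\mathbb E|X_J(\omega)|^2\le1$ and $\mathbb E|Y_J(\eta)|^2\le1$. If
$$\sum_jq_j(\omega)\langle X_j(\omega),Y_j(\eta)\rangle^2\le e^{-42\ell^2}\quad\text{for every fixed }\omega,\eta,$$
then $|\mathbb E\langle X_J(\omega),Y_J(\eta)\rangle|\le L^{-20}$.

*Proof.* Let $\bar Y_j(\omega)$ be the average of $Y_j$ over all ordered $(k-1)$-tuples of distinct slots of $\omega$. Take Hoeffding decompositions with respect to $\mu_j$.

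The symmetrization of $Y_j$ has $\binom{k-1}t$ identical components at level $t$. Averaging spreads them evenly over $\binom{64k}t$ sets of slots. Hence
$$\|\bar Y_j^{=t}\|^2\le\frac{\binom{k-1}t}{\binom{64k}t}\|Y_j\|^2\le64^{-t}\|Y_j\|^2.$$
Define
$$\psi(z)=\sum_t\psi_tz^t,\qquad\psi_t=\mathbb E\langle X_J^{=t}(\omega),\bar Y_J^{=t}(\omega)\rangle.$$
Then $|\psi_t|\le8^{-t}$, and $\psi(0)$ is the expectation we must bound.

Let $z\in[1-\frac1{64L},1]$. We have $\psi(z)=\mathbb E\langle X_J(\omega),\bar Y_J(\omega')\rangle$, where $\omega'$ resamples each slot of $\omega$ from $\mu_J$ with probability $1-z$.

Draw the new entries from $\mu$ instead, and insert the weight $\phi_J$, where $\phi_j$ is the product of $1+f_j$ over the new entries. The resampling is now independent of $(J,\omega)$, and
$$\mathbb E\phi_j^2=\big(1+(1-z)\|f_j\|^2\big)^{64k}\le e.$$
Condition on $\omega$ and on the resampling, so that $J$ has law $q(\omega)$. Cauchy–Schwarz and the hypothesis give
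$$|\psi(z)|\le e^{-21\ell^2}\,\mathbb E\Big(\sum_jq_j(\omega)\phi_j^2\Big)^{1/2}\le2e^{-21\ell^2}.$$

Put $h=\lceil20\ell\rceil$ and interpolate $\psi$ at the points $1-b/(64Lh)$, for $0\le b<h$. Each Lagrange basis polynomial has magnitude at most $(64Lh)^{h-1}$ at $0$. The interpolation error at $0$ is at most $\max_{[0,1]}|\psi^{(h)}|/h!$. Thus
$$|\psi(0)|\le2e^{-21\ell^2}(64Lh)^h+\sum_{t\ge h}\binom th8^{-t}\le e^{-(1-o(1))\ell^2}+2\cdot4^{-h}\le L^{-20}.\qquad∎$$

## 4. Proof of Theorem 2

The certificate of a random signed $k$-set is a function of $k$ independent slots. We bias the slots so that the linear part of this function correlates with a hidden column $a_J$ much more than Lemma 4 permits. We then cancel the low-degree nonlinear terms and bound the remainder with Lemma 5.

The cancellation follows Pisier's method for bounding the Rademacher projection [P]. Tracking a posterior covariance under small tilts is inspired by stochastic localization [E].

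Set
$$m_0=k/\varepsilon^2,\quad\gamma=\varepsilon/k=(km_0)^{-1/2},\quad\ell=\log L,\quad r=\lceil64\ell^2\rceil,\quad K=4r^2.$$
Theorem 1 gives $m\ge m_0/20$, so we may assume that $L$ exceeds any prescribed absolute constant. All $o(\cdot)$ terms refer to $L\to\infty$, uniformly in the other parameters.

Suppose that $A$ allows recovery and that
$$m\le c_0m_0L/\ell^{11},$$
where $c_0\le1/10$ is an absolute constant fixed in Step 2. We may assume $A$ has full row rank. Put $\lambda=10m\ell/L$. Then $m\le Lm_0$ and $\lambda\le10c_0m_0\ell^{-10}\le m_0$.

### Step 1. A distribution on columns with stable covariance

For a distribution $q$ on $[n]$, write $\Sigma(q)=\sum_jq_ja_ja_j^T$. Let $u$ be uniform and $D_0=L^{-2}\Sigma(u)$. Choose $p$ to minimize
$$\log\det(\Sigma(p)+D_0)+\lambda\,\mathrm{KL}(p\|u).$$
Comparison with $u$ gives $\lambda\,\mathrm{KL}(p\|u)\le m\log(1+L^2)$, so $\mathrm{KL}(p\|u)\le0.3L$. Every $p_j$ is positive, since the entropy term has infinite slope at the boundary.

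Multiplying $A$ on the left by an invertible matrix changes the objective by a constant. We may therefore assume
$$\Sigma(p)+D_0=I.\tag{3}$$

Stationarity says that $|a_j|^2+\lambda\log(np_j)$ does not depend on $j$. Its average under $p$ is at most $m+0.3\lambda L\le0.4\lambda L$. Hence $p_j\le n^{-1}\exp(0.4L-|a_j|^2/\lambda)$.

Call $j$ *good* if $|a_j|^2\le\lambda L$, and *bad* otherwise. Since $n\ge e^Lm_0$,
$$p_j\le e^{-0.6L}/m_0,\qquad\sum_{j\text{ bad}}p_j|a_j|^2\le\lambda Le^{-0.6L}=o(m_0).\tag{4}$$

Let $q$ be any random distribution with $\mathbb Eq=p$, and put $R=\Sigma(q)+D_0$. Then $\mathbb ER=I$ and $\mathbb E\,\mathrm{KL}(q\|u)-\mathrm{KL}(p\|u)=\mathbb E\,\mathrm{KL}(q\|p)$. Minimality of $p$ gives
$$\mathbb E[\operatorname{tr}(R-I)-\log\det R]\le\lambda\,\mathbb E\,\mathrm{KL}(q\|p).$$
The function $x-1-\log x$ is nonnegative, and exceeds $1/6$ for $x\le1/2$. So if $N(R)$ counts the eigenvalues of $R$ that are at most $1/2$,
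$$\mathbb EN(R)\le6\lambda\,\mathbb E\,\mathrm{KL}(q\|p).\tag{5}$$

From now on, $\mathbb E_i$ denotes an average over an independent index $i\sim p$.

### Step 2. The linear part of the certificates

Let $\Omega=[n]\times\{\pm1\}$ and $\mu(i,\sigma)=p_i/2$. A tuple in $\Omega^k$ determines a signed set: give each index the sign of the sum of its signs, and omit it if that sum is zero.

Fix one certificate for each signed set. This defines a symmetric function $F:\Omega^k\to\mathbb R^m$. Put $F_j=\langle F,a_j\rangle$ and, for $\eta\in\Omega^{k-1}$,
$$\Delta_i(\eta)=\tfrac12\big(F((i,1),\eta)-F((i,-1),\eta)\big),\qquad\Delta_{ij}=\langle\Delta_i,a_j\rangle.$$
We always have $|\Delta_{ij}|\le1$.

Call a distribution $\nu$ on $\Omega$ *admissible for $j$* if $\nu\ge\mu/2$ and $\nu(\{j\}\times\{\pm1\})\le p_j$. For such $\nu$, with levels and norms taken under $\nu$,
$$\mathbb E_{\nu^k}F_j^2\le\varepsilon^2+kp_j\le2\varepsilon^2,\qquad\mathbb E_i\|\Delta_{ij}^{=t}\|^2\le\frac{4(t+1)}{m_0}.\tag{6}$$

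To see the second bound, let $G$ be the sum of the level-$(t+1)$ components of $F_j$ that involve the first slot. By symmetry, $\|G\|^2\le2\varepsilon^2(t+1)/k$. The function $\Delta_{ij}^{=t}$ is the half-difference of $G$ at $(i,\pm1)$. Since $\mu\le2\nu$, its mean square is at most $2\|G\|^2$.

The distribution $\mu$ is admissible for every $j$. Put $y_i=\mathbb E_{\mu^{k-1}}\Delta_i$. By (3) and (6), under $\mu$,
$$\mathbb E_i\|\Delta_i^{=t}\|^2\le\frac{5(t+1)}{m_0},\qquad\mathbb E_i\,y_i^TD_0y_i\le\frac4{L^2m_0}.\tag{7}$$
If $i$ does not occur in $\eta$, then $\Delta_{ii}(\eta)=1$. Thus $\langle y_i,a_i\rangle\ge1-2kp_i\ge7/8$.

Let $H=\{i:|y_i|^2\le20/m_0\}$, so that $p(H)\ge3/4$. Let $Q=\mathbb E_i1_H(i)y_iy_i^T$ have eigenvalues $s_1^2\ge\dots\ge s_m^2$, with $s_t\ge0$. Expanding in an eigenbasis and using Cauchy–Schwarz with $\Sigma(p)\preceq I$,
$$\sum_ts_t\ge\mathbb E_i1_H(i)\langle y_i,a_i\rangle\ge\tfrac12,\qquad\sum_ts_t^2\le5/m_0.$$
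Indices $t\le m_0/80$ contribute at most $1/4$ to the first sum. Also $\sum_{m_0/80<t\le m}1/t\le2\ell$. So there is an index $d$ with
$$m_0/80<d\le Lm_0,\qquad ds_d\ge1/(8\ell).$$
Let $P$ project onto the first $d$ eigenvectors. By (7),
$$\operatorname{tr}(PD_0)\le s_d^{-2}\operatorname{tr}(QD_0)\le256\ell^2d/L=o(d).\tag{8}$$

With $Q^+$ denoting the pseudoinverse, define
$$\beta=32K\gamma/d,\qquad\alpha=\beta^2/s_d^2,\qquad b_i=\beta\,1_H(i)\,Q^+Py_i.$$
Then
$$\mathbb E_ib_iy_i^T=\beta P,\qquad\mathbb E_ib_ib_i^T\preceq\alpha P.\tag{9}$$
We have $k\alpha\le2^{16}K^2\ell^2/m_0=O(\ell^{10})/m_0$. Also $k|b_i|^2\le20k\alpha/(s_d^2m_0)=O(\ell^{12}L^2)$. We now fix $c_0$ small enough that, for large $L$,
$$k\alpha\lambda\le10^{-5},\qquad k\alpha\le L/m_0,\qquad|b_i|^2\le L^3/k.\tag{10}$$

### Step 3. Choosing the tilts by a fixed point

Let $\mathcal F$ consist of all families $(f_j)_{j\in[n]}$ of functions on $\Omega$ with
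$$\mathbb E_\mu f_j=0,\qquad f_j\ge-3/4,\qquad\|f_j\|_{L_2(\mu)}^2\le L/k.$$
This set is nonempty, compact and convex. For $f\in\mathcal F$, run the planted experiment. Write $q=q(\omega)$ and $R=\Sigma(q)+D_0$, and put
$$\kappa_j(\omega)=1_{\{j\text{ good}\}}(I+R)^{-1}a_j.$$
For every $\omega$,
$$|\kappa_j|^2\le\lambda L,\qquad\sum_jq_j\kappa_j\kappa_j^T\preceq I,\qquad|b_i||\kappa_j|\le L^2\sqrt{m_0/k}.\tag{11}$$

Define the following functions of $\omega$:
$$o_{ij}=1_{\{i\ne j\}}\langle b_i,\kappa_j\rangle,\qquad\pi_{ij}=(|o_{ij}|-\tfrac12)_+,\qquad\hat f_j(i,\sigma)=\sigma o_{ij}+\pi_{ij}-\mathbb E_{i'}\pi_{i'j}.$$
The term $\pi_{ij}$ keeps the tilted probabilities positive. It satisfies $\pi_{ij}\le\min\{|o_{ij}|,o_{ij}^2\}$. Moreover,
$$\mathbb E_io_{ij}^2\le\mathbb E_i\langle b_i,\kappa_j\rangle^2\le\alpha|P\kappa_j|^2\le\alpha\lambda L\le\frac L{2k}\le\frac14.\tag{12}$$
It follows that $\hat f_j\ge-3/4$ and $\|\hat f_j\|^2\le2\alpha|P\kappa_j|^2\le L/k$. Thus $\hat f\in\mathcal F$ for every $\omega$.

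The map $f\mapsto(\mathbb E[\hat f_j\mid J=j])_j$ is a continuous map of $\mathcal F$ into itself. By Brouwer's theorem it has a fixed point, which we use from now on. With $v_j=\mathbb E[\kappa_j\mid J=j]$, it has the form
$$f_j(i,\sigma)=\sigma1_{\{i\ne j\}}\langle b_i,v_j\rangle+f_j^{\rm even}(i),\qquad f_j^{\rm even}(j)\le0.\tag{13}$$

Jensen's inequality and (11) give $\mathbb E\|f_J\|^2\le2\alpha d$. The mutual information between $J$ and $\omega$ therefore satisfies
$$\mathbb E\,\mathrm{KL}(q\|p)\le64k\,\mathbb E\,\mathrm{KL}(\mu_J\|\mu)\le64k\,\mathbb E\|f_J\|^2\le128k\alpha d.$$
By (5) and (10), $\mathbb EN(R)\le d/100$.

For a family of functions $G_i:\Omega^{k-1}\to\mathbb R^m$, define the linear functional
$$\mathcal L(G)=\mathbb E\,\mathbb E_i\,\langle b_i,\kappa_J(\omega)\rangle\langle G_i(\eta),a_J\rangle.$$
We first evaluate it on the constant functions $y_i$.

Put $D=D_0+\sum_{j\text{ bad}}q_ja_ja_j^T$. Then $0\preceq D\preceq R$, and (4) and (8) give $\mathbb E\operatorname{tr}(PD)=o(d)$. By (9),
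$$\mathcal L(y)=\beta\,\mathbb E\operatorname{tr}\big(P(I+R)^{-1}(R-D)\big).$$
On the eigenspaces of $R$ with eigenvalue above $1/2$, the matrix $(I+R)^{-1}R$ is at least $1/3$. Hence
$$\operatorname{tr}(P(I+R)^{-1}R)\ge(d-N(R))/3.$$
Since $(I+R)^{-1}D^{1/2}$ is a contraction, Cauchy–Schwarz gives
$$|\operatorname{tr}(P(I+R)^{-1}D)|\le\sqrt{d\operatorname{tr}(PD)}.$$
Consequently,
$$\mathcal L(y)\ge\beta(0.33-o(1))d\ge\beta d/4=8K\gamma.\tag{14}$$

### Step 4. The law of $\eta$ is close to $\mu^{k-1}$

Let $g(i,\sigma)=\sigma g^-(i)+g^+(i)$ have mean zero under $\mu$. In $L_2(\mu)$,
$$\langle\hat f_j,g\rangle=\big\langle\mathbb E_ig^-(i)b_i,\kappa_j\big\rangle-p_jg^-(j)\langle b_j,\kappa_j\rangle+\mathbb E_i\pi_{ij}g^+(i).$$
Fix $\omega$. We bound each term in $L_2(q)$, as a function of $j$.

- The first has norm at most $\sqrt\alpha\|g\|\le L^2\|g\|/k$, by (9)–(11).
- The second has norm at most $L^2e^{-0.3L}k^{-1/2}\|g\|$. This follows from $p_j|g^-(j)|\le\sqrt{p_j}\|g\|$, (4) and (11).
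- For the third, $(\mathbb E_i\pi_{ij}g^+(i))^2\le(\mathbb E_i\pi_{ij})(\mathbb E_i\pi_{ij}g^+(i)^2)$. Here $\mathbb E_i\pi_{ij}\le L/k$ and $\sum_jq_j\pi_{ij}\le|b_i|^2\le L^3/k$. So its norm is at most $L^2\|g\|/k$.

Since $k\ge e^{50\ell^2}$, we obtain
$$\sum_jq_j\langle\hat f_j,g\rangle^2\le e^{-42\ell^2}\|g\|^2/k.$$

Let $g_\eta=\mathbb E[f_J\mid\eta]$. Lemma 5 applies to $X_j=\sqrt{k/L}\,\hat f_j$ and $Y_j=\sqrt{k/L}\,g_\eta$. By conditional independence and the fixed-point identity,
$$\mathbb E\langle\hat f_J,g_\eta\rangle=\mathbb E\langle f_J,g_\eta\rangle=\mathbb E\|g_\eta\|^2.$$
Hence $k\,\mathbb E\|g_\eta\|^2\le L^{-19}$.

Given a prefix of $\eta$, the next slot has density $1+\mathbb E[f_J\mid\text{prefix}]$ with respect to $\mu$. By $\mathrm{KL}\le\chi^2$ and Jensen's inequality, its expected divergence from $\mu$ is at most $\mathbb E\|g_\eta\|^2$. The chain rule and Pinsker's inequality give
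$$d_{TV}\big(\text{law of }\eta,\ \mu^{k-1}\big)\le L^{-9}.\tag{15}$$

### Step 5. Cancelling the low-degree terms

Markov's polynomial inequality gives $|g'(0)|\le4r^2\max_{[0,1/2]}|g|$ for polynomials of degree at most $r$. By duality, there is a signed measure $\xi$ on $[0,1/2]$, of total variation at most $K$, with
$$\int\rho\,d\xi=1,\qquad\int\rho^t\,d\xi=0\quad(2\le t\le r).$$

For $\rho,\theta\in[0,1]$, let $T_{\rho,\theta}$ average over the following operation, performed independently in each slot:

- with probability $1-\rho$, resample the slot from $\mu$;
- with probability $\rho(1-\theta)$, resample only its sign, uniformly;
- otherwise keep it.

Define
$$U_i=\int\!\!\int_0^1\rho\,T_{\rho,\theta}\Delta_i\,d\theta\,d\xi(\rho).$$

Fix $j$ and $\rho\le1/2$. By (13), the operation sends $\mu_j$ to
$$\nu=\Big(1+\rho\theta\sigma1_{\{i\ne j\}}\langle b_i,v_j\rangle+\rho f_j^{\rm even}(i)\Big)\mu,$$
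which is admissible for $j$. Symmetry of $F$ gives
$$\frac\partial{\partial\theta}\mathbb E_{\nu^k}F_j=k\rho\,\mathbb E_i\,1_{\{i\ne j\}}\langle b_i,v_j\rangle\,\mathbb E[T_{\rho,\theta}\Delta_{ij}(\eta)\mid J=j].$$
By (6), the integral of the left side over $\theta\in[0,1]$ has magnitude at most $2\sqrt2\,\varepsilon$.

Integrating against $\xi$ and averaging over $j\sim p$, the terms with $i\ne J$ contribute at most $3K\gamma$ in magnitude to $\mathcal L(U)$. The terms with $i=J$ contribute at most $K\max_jp_j|b_j||v_j|\le K\gamma$, by (4) and (11). Therefore
$$|\mathcal L(U)|\le4K\gamma.\tag{16}$$

### Step 6. The remainder

Put $W_i=U_i-y_i$. We show that $|\mathcal L(W)|\le\gamma$, which contradicts (14) and (16).

**The remainder is usually very small.** Under $\mu$, the operator $T_{1,\theta}$ is a level-preserving contraction, and $T_{\rho,\theta}=\rho^tT_{1,\theta}$ on level $t$. By the choice of $\xi$,
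$$W_i=\sum_{t\ge r}\Big(\int\rho^{t+1}d\xi\Big)\int_0^1T_{1,\theta}\Delta_i^{=t}\,d\theta.$$
So (7) gives
$$\mathbb E_{\mu^{k-1}}\mathbb E_i|W_i|^2\le\frac{5K^2}{m_0}\sum_{t\ge r}(t+1)4^{-t}\le\frac{3^{-r}}{m_0}.$$
Let $\mathcal E=\{\eta:\mathbb E_i|W_i(\eta)|^2\le2^{-r}/m_0\}$. By Markov's inequality and (15), in the planted experiment
$$\Pr(\eta\notin\mathcal E)\le(2/3)^r+L^{-9}\le L^{-8}.\tag{17}$$

**Its planted second moment is bounded.** Fix $j,\rho,\theta,\nu$ as in Step 5. If $g$ is a function of one slot with $\mathbb E_\nu g=0$, then $T_{\rho,\theta}g$ has mean zero under $\mu_j$, and
$$\mathbb E_{\mu_j}(T_{\rho,\theta}g)^2=\rho^2\operatorname{Var}_{\mu_j}(T_{1,\theta}g)\le\rho^2\,\mathbb E_{\mu_j}T_{1,\theta}(g^2)\le\rho\,\mathbb E_\nu g^2.$$
Taking tensor products, $T_{\rho,\theta}$ maps level $t$ under $\nu$ to level $t$ under $\mu_j$, and multiplies squared norms by at most $2^{-t}$. By (6),
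$$\mathbb E_i\|T_{\rho,\theta}\Delta_{ij}\|^2_{L_2(\mu_j^{k-1})}\le\sum_{t\ge0}2^{-t}\frac{4(t+1)}{m_0}=\frac{16}{m_0}.$$
Also $\mathbb E_i\langle y_i,a_j\rangle^2\le4/m_0$. The triangle inequality yields
$$\mathbb E\,\mathbb E_i\langle W_i(\eta),a_J\rangle^2\le(4K+2)^2/m_0\le L/m_0.\tag{18}$$

**Applying Lemma 5.** Define vectors in $L_2(p)$ by
$$X_j(\omega)=\sqrt{k/L}\,\big(\langle b_i,\kappa_j(\omega)\rangle\big)_i,\qquad Y_j(\eta)=\sqrt{m_0/L}\,\big(\langle W_i(\eta),a_j\rangle\big)_i.$$
Then $\mathcal L(W)=L\gamma\,\mathbb E\langle X_J,Y_J\rangle$. By (12), $|X_j|\le1$ always. By (18), $\mathbb E|Y_J|^2\le1$. By (17) and Cauchy–Schwarz, the event $\eta\notin\mathcal E$ contributes at most $L^{-4}$ in magnitude to $\mathbb E\langle X_J,Y_J\rangle$.

For $\eta\in\mathcal E$, put $G=\mathbb E_ib_iW_i(\eta)^T$. Applying (9) to each column of $G$ gives
$$\|G\|_{HS}^2\le\alpha\,\mathbb E_i|W_i(\eta)|^2\le\alpha2^{-r}/m_0.$$
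We have $\langle X_j,Y_j\rangle=(L\gamma)^{-1}\kappa_j^TGa_j$, and $\kappa_j=0$ unless $|a_j|^2\le\lambda L$. So for every $\omega$, (10) and (11) give
$$\sum_jq_j\langle X_j,Y_j\rangle^2\le\frac{\lambda L}{(L\gamma)^2}\sum_jq_j|G^T\kappa_j|^2\le\frac{\lambda L}{(L\gamma)^2}\|G\|_{HS}^2\le2^{-r}\le e^{-42\ell^2}.$$
Lemma 5 therefore applies to $X_j$ and $1_{\mathcal E}Y_j$. We conclude that
$$|\mathcal L(W)|\le L\gamma(L^{-4}+L^{-20})\le\gamma.$$

Combining this with (14) and (16),
$$8K\gamma\le\mathcal L(y)=\mathcal L(U)-\mathcal L(W)\le(4K+1)\gamma,$$
a contradiction. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

The construction in [NNW] uses a restricted isometry of constant distortion. We save rows by allowing large distortion. The proof uses the net argument of [BDDW] and the block decomposition of [CRT].

**Lemma 6.** For $1\le s\le n$ and $\Lambda\ge10^4$, there is a matrix $B$ with $O(s+s\log(en/s)/\log\Lambda)$ rows such that every $h\in\ker B$ satisfies
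$$\|h\|_\infty\le\Lambda s^{-1/2}\tau_s(h),\qquad\|h\|_1\le2\Lambda\,\tau_s(h).$$

*Proof.* Put $\delta=\Lambda^{-1/2}\le1/100$. Let $B$ have $m$ rows and independent $N(0,1/m)$ entries.

For a unit vector $x$, the chi-square Chernoff bound is $(te^{(1-t^2)/2})^m$. It bounds $\Pr(|Bx|\le t)$ for $t<1$ and $\Pr(|Bx|\ge t)$ for $t>1$. Hence $2\delta\le|Bx|\le1/(2\delta)$ except with probability $2\delta^{m/2}$.

Take a $\delta^2$-net of the unit sphere in each coordinate subspace of dimension $\min\{2s,n\}$. The nets have at most $(3en/(s\delta^2))^{2s}$ points in total. For $m$ of the stated order, some $B$ satisfies both inequalities at all these points.

On each such subspace, $B$ then has norm at most $1/(2\delta(1-\delta^2))\le1/\delta$. Its least singular value there is at least $2\delta-\delta^2/\delta=\delta$.

Let $h\in\ker B$. Split its coordinates, in decreasing order of magnitude, into blocks $S_0,S_1,\ldots$ of size $s$, the last possibly smaller. Then
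$$\delta|h_{S_0}|\le|Bh_{S_0\cup S_1}|\le\delta^{-1}\sum_{t\ge2}|h_{S_t}|\le\delta^{-1}s^{-1/2}\tau_s(h).$$
Both claims follow, since $\|h\|_\infty\le|h_{S_0}|$ and $\|h\|_1\le\sqrt s\,|h_{S_0}|+\tau_s(h)$. ∎

**Decoder.** It suffices to construct $A$ with
$$\|h\|_\infty\le\tfrac\varepsilon2\,\tau_{2k}(h)\qquad(h\in\ker A).\tag{19}$$
Indeed, output a minimizer $z$ of $\tau_k(z)$ subject to $Az=Ax$. A minimizer exists, because this is the minimum of finitely many feasible, bounded linear programs. Then $\tau_{2k}(x-z)\le\tau_k(x)+\tau_k(z)\le2\tau_k(x)$, and (19) gives the required error.

**Part (a).** If $\varepsilon\sqrt k\ge2\cdot10^4$, Lemma 6 with $s=2k$ and $\Lambda=\varepsilon\sqrt k/2$ gives (19). Otherwise, first increase $k$ by an absolute constant factor, using the identity matrix if the result exceeds $n/2$.

If $k\ge\varepsilon^{-2-c}$, then $\log(\varepsilon^2k)\ge\frac c{2+c}\log k$. So the upper bound is $O_c(k\log n/\log k)$.

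For the matching lower bound, note that $M_\infty\ge k$, because the kernel cannot contain a nonzero $k$-sparse vector. Together with [NNW, Theorem 8], this gives
$$M_\infty=\Omega\Big(k+\frac{k\log(n/k)}{\log k}\Big)=\Omega\Big(\frac{k\log n}{\log k}\Big).$$

**Part (b).** We may assume $n$ is large in terms of $c$. Take $k=\lceil\varepsilon^{-2}\rceil$, $s=2k$ and $\Lambda=(\log n)^{c/2}$. Stack the matrix of Lemma 6 with an ordinary point-query matrix of error $\varepsilon/(4\Lambda)$.

Every vector in the common kernel satisfies
$$\|h\|_\infty\le\frac\varepsilon{4\Lambda}\|h\|_1\le\frac\varepsilon2\tau_{2k}(h),$$
which is (19). By (2) with $k=0$, the total number of rows is
$$O\Big(\frac{\Lambda^2(\log n)^{1-2c}}{\varepsilon^2}+\frac{\log n}{\varepsilon^2\log\Lambda}\Big)=O_c\Big(\frac{\log n}{\varepsilon^2\log\log n}\Big).\qquad∎$$
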